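# A Short Proof of the Regret Guarantee for Equitable Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of a seller who auctions one item, knows only upper bounds on the bidders' values, and must give a minority group at least a fixed multiple of what the other bidders receive. Wang, Koçyiğit and Rujeerapaiboon (2025) construct a mechanism for this problem and bound its worst-case regret by an explicit multiple of the optimum. We give a short, self-contained proof of this guarantee, for the same mechanism and with the same constants. The proof rests on the observation that the allocation rule is a subgradient of a single convex function. This yields incentive compatibility, all payments and an exact formula for the regret, from which the upper bound can be read off. We also show that the upper bound is always attained. For identical supports, we prove the factor 1.31, which was previously found numerically.

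## 1. Introduction

Public sellers often reserve part of their supply for a favored group, such as small businesses (Athey et al. 2013), and they may have little data on what bidders are willing to pay. Wang, Koçyiğit and Rujeerapaiboon (2025), henceforth WKR, model this situation as a minimax regret problem with an ex-post equity constraint. Their main result is an approximation guarantee for a closed-form mechanism. It combines a lower bound on the optimal regret (their Theorem 1), the feasibility of the mechanism (Proposition 1) and an upper bound on its regret (Theorem 2).

Most of the work lies in the upper bound. WKR distinguish cases according to which group holds the highest bid and whether anything is sold. They estimate three payment integrals, each through two changes of variables, and establish a monotonicity property through a further case distinction and a derivative computation. Feasibility has its own case analysis. The lower bound is reduced to a minimax theorem of Koçyiğit et al. (2024).

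Our proof starts from the fact that the mechanism is a Vickrey–Clarke–Groves (VCG) mechanism with a random reserve on total welfare. Every bidder, in either group, therefore keeps their marginal contribution to one convex function. We make three contributions.

- We prove feasibility and the upper bound from one subgradient inequality, without evaluating any payment integral. The argument covers every equity level, any number of bidders and arbitrary upper bounds on the values.
- We prove the lower bound directly by one integration, so that the guarantee no longer depends on an external minimax theorem.
- We obtain three refinements that the main proof does not need. The upper bound equals the worst-case regret of the mechanism, the approximation factor tends to one at an explicit rate in both equity limits, and it is below 1.305 for identical supports.

**Related Literature.** The closest work is WKR, whose proof is the only earlier one we know of. The model, the mechanism and both bounds are theirs, and their Remark 3 already expresses the allocation through the hindsight revenue. We retain two steps of their upper-bound argument: ignoring competition within each group, and raising the highest majority value to its upper bound. What we add is the convex function that replaces their integral estimates and makes both steps immediate. We do not revisit their results on expected revenue or unit prices. For equity constraints that hold in expectation under a known distribution, see Pai and Vohra (2012) and Fallah et al. (2024).

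We also draw on robust mechanism design. The logarithmic price distribution, its constant-regret property (4) and the equal-revenue argument behind our lower bound come from the single-buyer analysis of Bergemann and Schlag (2008). Koçyiğit et al. (2024) and Zhang (2022) extend that analysis to auctions without equity constraints. In particular, Zhang derives a lower bound from the envelope formula with one active bidder per item, and we do the same.

The remaining tools are classical. Paying bidders their marginal contributions is due to Vickrey (1961), Clarke (1971) and Groves (1973). The link between incentive compatibility and subgradients is due to Myerson (1981) and Rochet (1987). Cai and Huang (2013) use a reserve on total welfare, with different payments, in Bayesian multi-item auctions.

**Organization.** Section 2 sets up the problem. Section 3 states the guarantee and its refinements. Appendix A contains all remaining proofs.

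**Notation.** We write $(t,\boldsymbol v_{-i})$ for the vector $\boldsymbol v$ with its $i$th entry replaced by $t$. Logarithms are natural, $z^+=\max\{z,0\}$ and $h(z)=z\log z$. A maximum over the empty set is $-\infty$.

## 2. Problem Formulation

The bidders $\mathcal I=\{1,\dots,I\}$ form two non-empty groups, the minority $\mathcal I^{\min}$ and the majority $\mathcal I^{\mathrm{maj}}$, with the minority bidders numbered first. Bidder $i$ has a private value $v_i\in[0,\overline v_i]$, where $\overline v_i>0$, and $\mathcal V$ is the set of value profiles. For an equity level $\gamma>0$, put
$$a=\frac1{1+\gamma},\qquad b=\frac{\gamma}{1+\gamma}.$$
Given a profile, $x$ and $y$ denote the highest minority value and the highest majority value, respectively. Their largest possible values are $X$ and $Y$, which WKR call $\overline v^{\min}$ and $\overline v^{\mathrm{maj}}$.

A mechanism consists of bounded Borel maps $\boldsymbol q:\mathcal V\to[0,1]^I$ and $\boldsymbol m:\mathcal V\to\mathbb R^I$, which specify allocations and payments. Bidder $i$'s payoff is $\pi_i(\boldsymbol v)=v_iq_i(\boldsymbol v)-m_i(\boldsymbol v)$. The feasible set $\mathcal M$ is defined by incentive compatibility, individual rationality, allocation feasibility and equity. That is, for all $\boldsymbol v\in\mathcal V$, $i\in\mathcal I$ and $s\in[0,\overline v_i]$,
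$$\pi_i(\boldsymbol v)\ge v_iq_i(s,\boldsymbol v_{-i})-m_i(s,\boldsymbol v_{-i}),\tag{IC}$$
$$\pi_i(\boldsymbol v)\ge0,\tag{IR}$$
$$\sum_{j\in\mathcal I}q_j(\boldsymbol v)\le1,\tag{AF}$$
$$\sum_{j\in\mathcal I^{\min}}q_j(\boldsymbol v)\ge\gamma\sum_{j\in\mathcal I^{\mathrm{maj}}}q_j(\boldsymbol v).\tag{Eq}$$

The best equitable revenue in hindsight, and its largest value on $\mathcal V$, are
$$W(\boldsymbol v)=a\max\{x,y\}+bx=\max\{x,\;ay+bx\},\qquad \overline\ell=\max\{X,\;aY+bX\}.$$
The regret of a mechanism and the optimal worst-case regret are
$$\operatorname{REG}_{(\boldsymbol q,\boldsymbol m)}(\boldsymbol v)=W(\boldsymbol v)-\sum_{i\in\mathcal I}m_i(\boldsymbol v),\qquad
\operatorname{REG}^\star=\inf_{(\boldsymbol q,\boldsymbol m)\in\mathcal M}\ \sup_{\boldsymbol v\in\mathcal V}\ \operatorname{REG}_{(\boldsymbol q,\boldsymbol m)}(\boldsymbol v).$$

### Preliminaries

Fix $\boldsymbol v_{-i}$ and regard bidder $i$'s payoff $\pi$ and allocation $q$ as functions of this bidder's own value. Then (IC) says exactly that
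$$\pi(t)-\pi(s)\ge q(s)(t-s)\qquad\forall s,t\in[0,\overline v_i].\tag{1}$$
We use the following standard consequence.

**Lemma 1 (Envelope Formula).** *If real functions $\pi$ and $q$ satisfy (1), then $\pi(t)-\pi(0)=\int_0^tq(s)\,\mathrm ds$.*

Indeed, (1) gives $q(s)(t-s)\le\pi(t)-\pi(s)\le q(t)(t-s)$ for $s<t$. So $q$ is non-decreasing, and $\pi(t)-\pi(0)$ lies between all lower and upper Riemann sums of $q$ on $[0,t]$.

## 3. Worst-Case Regret Analysis

Theorems 1 and 2, the feasibility claim in Proposition 1, and Corollary 1 are the results of WKR with the same numbers.

### 3.1. Lower Bound for All Equitable Mechanisms

**Theorem 1 (Lower Bound).** *We have $\operatorname{REG}^\star\ge\frac1e\max\{X,aY\}$.*

The two terms correspond to a lone minority bidder, who may receive the whole item, and a lone majority bidder, who may receive at most the share $a$.

### 3.2. The Mechanism and Its Regret

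Let $\boldsymbol p(\boldsymbol v)$ be the allocation that gives the share $a$ to the highest bidder overall and the share $b$ to the highest minority bidder. Ties go to the smallest index, and one bidder may receive both shares. From the definition of $W$,
$$\boldsymbol p(\boldsymbol v)\cdot\boldsymbol v=W(\boldsymbol v)\quad\text{and}\quad\boldsymbol p(\boldsymbol v)\cdot\boldsymbol v'\le W(\boldsymbol v')\qquad\forall\boldsymbol v,\boldsymbol v'\in\mathcal V.\tag{2}$$
Let $G(w)=(1+\log(w/\overline\ell))^+$ for $0<w\le\overline\ell$, and let $G(0)=0$. The mechanism of WKR is
$$\hat{\boldsymbol q}(\boldsymbol v)=G(W(\boldsymbol v))\,\boldsymbol p(\boldsymbol v),\qquad
\hat m_i(\boldsymbol v)=v_i\hat q_i(\boldsymbol v)-\int_0^{v_i}\hat q_i(t,\boldsymbol v_{-i})\,\mathrm dt.$$
Thus, if $y\le x$, the highest minority bidder receives $G(x)$. If $y>x$, the highest majority and minority bidders receive $aG(ay+bx)$ and $bG(ay+bx)$, respectively.

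Our analysis uses the function
$$\Phi(w)=\int_0^wG(z)\,\mathrm dz=\overline\ell\left[\frac1e+h\Big(\max\Big\{\frac w{\overline\ell},\frac1e\Big\}\Big)\right],\qquad 0\le w\le\overline\ell.\tag{3}$$
Since $G$ is non-negative and non-decreasing, $\Phi$ is non-negative, non-decreasing and convex. Both $G$ and $\Phi$ vanish on $[0,\overline\ell/e]$, and $\Phi(w)=\overline\ell/e+w\log(w/\overline\ell)$ for larger $w$. Hence
$$w-wG(w)+\Phi(w)=\min\{w,\overline\ell/e\}.\tag{4}$$

The key fact is that $\hat{\boldsymbol q}$ is a subgradient of $\Phi\circ W$. It gives feasibility and the payments together.

**Proposition 1.** *The mechanism $(\hat{\boldsymbol q},\hat{\boldsymbol m})$ lies in $\mathcal M$, and its payoffs are*
$$\hat\pi_i(\boldsymbol v)=\Phi(W(\boldsymbol v))-\Phi(W(0,\boldsymbol v_{-i})).\tag{5}$$

**Remark 1 (VCG Interpretation).** Draw $\tilde r$ with distribution function $G$, treat it as the seller's value for the item, and run VCG over the equitable allocations. The outcome is $\boldsymbol p(\boldsymbol v)$ if $W(\boldsymbol v)\ge\tilde r$, and no sale otherwise. Bidder $i$ earns $(W(\boldsymbol v)-\tilde r)^+-(W(0,\boldsymbol v_{-i})-\tilde r)^+$. As $\mathbb E(w-\tilde r)^+=\Phi(w)$, averaging gives $\hat{\boldsymbol q}$ and (5). Identity (4) is the regret from offering the price $\tilde r$ to a single buyer with value $w$. The auction can incur more regret because its two winners may both be credited with the same surplus. The proofs do not rely on this interpretation. □

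The additional regret is measured by
$$\Delta=\max_{0\le u\le X}D(u),\qquad D(u)=\Phi(aY+bu)-\Phi(aY)-\Phi(u).$$
Note that $\Delta\ge D(0)=0$. WKR state their bound through the constants
$$\beta^\star=\max\Big\{\frac{aY}{\overline\ell},\frac1e\Big\},\qquad
\theta^\star=\max_{u\in\mathcal U}\left\{h\Big(\frac{aY+bu}{\overline\ell}\Big)-h\Big(\max\Big\{\frac u{\overline\ell},\frac1e\Big\}\Big)\right\},$$
where $\mathcal U=\{u\in[0,X]:aY+bu\ge\overline\ell/e\}$. The set $\mathcal U$ can be empty, in which case $\theta^\star=-\infty$.

**Theorem 2 (Upper Bound).** *For every $\boldsymbol v\in\mathcal V$,*
$$\operatorname{REG}_{(\hat{\boldsymbol q},\hat{\boldsymbol m})}(\boldsymbol v)\ \le\ \frac{\overline\ell}e+\Delta\ =\ \overline\ell\max\Big\{\frac1e,\ \theta^\star-\beta^\star\log\beta^\star\Big\}.$$

### 3.3. Approximation Factor and Refinements

Dividing the upper bound by the lower bound gives the guarantee of WKR.

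**Corollary 1 (Approximation Factor).** *At every profile, the regret of $(\hat{\boldsymbol q},\hat{\boldsymbol m})$ is at most $\lambda\operatorname{REG}^\star$, where*
$$\lambda=\frac{\overline\ell+e\Delta}{\max\{X,aY\}}=\frac{\overline\ell\max\{1,\ e(\theta^\star-\beta^\star\log\beta^\star)\}}{\max\{X,aY\}}.$$

The remaining results refine this guarantee. The first shows that Theorem 2 cannot be improved for this mechanism, so any slack in $\lambda$ comes from Theorem 1.

**Proposition 2.** *The bound in Theorem 2 is attained at some $\boldsymbol v\in\mathcal V$.*

The second adds a rate to the asymptotic optimality proved by WKR (their Proposition 2).

**Proposition 3.** *We have*
$$1\le\lambda\le1+(1+e)\,\frac{\min\{\gamma,\,Y/X\}}{1+\gamma}.$$
*In particular, $\lambda\to1$ as $\gamma\downarrow0$ and as $\gamma\uparrow\infty$.*

The third confirms the factor 1.31 that WKR report from a numerical computation.

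**Proposition 4.** *If $X=Y$, then $\lambda<1.305$ for every $\gamma>0$.*

## References

Athey, S., D. Coey and J. Levin (2013). Set-asides and subsidies in auctions. *American Economic Journal: Microeconomics* 5(1), 1–27.

Bergemann, D. and K. H. Schlag (2008). Pricing without priors. *Journal of the European Economic Association* 6(2–3), 560–569.

Cai, Y. and Z. Huang (2013). Simple and nearly optimal multi-item auctions. *ACM-SIAM Symposium on Discrete Algorithms*. arXiv:1210.3560.

Clarke, E. H. (1971). Multipart pricing of public goods. *Public Choice* 11, 17–33.

Fallah, A., M. I. Jordan and A. Ulichney (2024). Fair allocation in dynamic mechanism design. *Advances in Neural Information Processing Systems*.

Groves, T. (1973). Incentives in teams. *Econometrica* 41(4), 617–631.

Koçyiğit, Ç., D. Kuhn and N. Rujeerapaiboon (2024). Regret minimization and separation in multi-bidder, multi-item auctions. *INFORMS Journal on Computing*. doi:10.1287/ijoc.2022.0275.

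Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6(1), 58–73.

Pai, M. M. and R. Vohra (2012). Auction design with fairness concerns: Subsidies vs. set-asides. Discussion paper.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16(2), 191–200.

Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance* 16(1), 8–37.

Wang, R., Ç. Koçyiğit and N. Rujeerapaiboon (2025). Equitable auction design with provable regret guarantees. arXiv:2502.08369. Result numbers refer to the version with this title.

Zhang, W. (2022). Auctioning multiple goods without priors. arXiv:2204.13726.

## Appendix

### A. Proofs

**Proof of Theorem 1.** Take a mechanism in $\mathcal M$ with worst-case regret $R$, and fix a bidder $i$. Put $T=\overline v_i$, and let $c=1$ if $i\in\mathcal I^{\min}$ and $c=a$ otherwise. Set all other values to zero, and write $q(t)$, $m(t)$ and $\pi(t)$ for bidder $i$'s allocation, payment and payoff at value $t$.

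By (AF) and (Eq), $q(T)\le c$. The hindsight revenue is $ct$, and by (IR) the other bidders pay at most zero, so $m(t)\ge ct-R$. By Lemma 1, $\pi(t)/t$ is absolutely continuous on $[T/e,T]$, with derivative $(tq(t)-\pi(t))/t^2=m(t)/t^2$ almost everywhere. As $\pi(T/e)\ge0$,
$$c\ \ge\ q(T)=\frac{m(T)}T+\frac{\pi(T)}T\ \ge\ \frac{cT-R}T+\int_{T/e}^T\frac{ct-R}{t^2}\,\mathrm dt\ =\ 2c-\frac{eR}T.$$
Hence $R\ge cT/e$. Maximizing over $i$ proves the claim. □

**Proof of Proposition 1.** By the convexity of $\Phi$, and then by (2) and $G\ge0$, all $\boldsymbol v,\boldsymbol v'\in\mathcal V$ satisfy
$$\Phi(W(\boldsymbol v'))-\Phi(W(\boldsymbol v))\ \ge\ G(W(\boldsymbol v))\big(W(\boldsymbol v')-W(\boldsymbol v)\big)\ \ge\ \hat{\boldsymbol q}(\boldsymbol v)\cdot(\boldsymbol v'-\boldsymbol v).$$
Thus $\Phi(W(\cdot,\boldsymbol v_{-i}))$ and $\hat q_i(\cdot,\boldsymbol v_{-i})$ satisfy (1). The definition of $\hat m_i$ and Lemma 1 give
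$$\hat\pi_i(\boldsymbol v)=\int_0^{v_i}\hat q_i(t,\boldsymbol v_{-i})\,\mathrm dt=\Phi(W(\boldsymbol v))-\Phi(W(0,\boldsymbol v_{-i})),$$
which is (5). The last term does not depend on $v_i$, so $\hat\pi_i$ also satisfies (1), which is (IC). The integral is non-negative, which is (IR). Constraints (AF) and (Eq) hold for $\boldsymbol p$ and survive multiplication by $G(W(\boldsymbol v))\in[0,1]$. Finally, $\hat{\boldsymbol q}$ is bounded and Borel, and by (5) so is $\hat{\boldsymbol m}$. □

**Proof of Theorem 2.** Fix $\boldsymbol v$, and abbreviate $W=W(\boldsymbol v)$ and $W_{-i}=W(0,\boldsymbol v_{-i})$. Let $j$ be a highest minority bidder and $k$ a highest majority bidder. Every other bidder has $W_{-i}=W$ and hence zero payoff. The revenue is the allocated value $\hat{\boldsymbol q}(\boldsymbol v)\cdot\boldsymbol v=WG(W)$ less the payoffs. So (5) and (4) give
$$\operatorname{REG}_{(\hat{\boldsymbol q},\hat{\boldsymbol m})}(\boldsymbol v)=\min\{W,\overline\ell/e\}+\Phi(W)-\Phi(W_{-j})-\Phi(W_{-k}).\tag{6}$$
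Since $W_{-j}\ge ay$ and $W_{-k}\ge x$,
$$\operatorname{REG}_{(\hat{\boldsymbol q},\hat{\boldsymbol m})}(\boldsymbol v)-\overline\ell/e\ \le\ \Phi(W)-\Phi(ay)-\Phi(x).$$
If $W=x$, the right-hand side is at most $0\le\Delta$. Otherwise $W=ay+bx$. By convexity, the increment $\Phi(ay+bx)-\Phi(ay)$ is non-decreasing in $y$, so the right-hand side is at most $D(x)\le\Delta$. This proves the bound.

It remains to write the bound in the notation of WKR. For $u\in[0,X]\setminus\mathcal U$ we have $\Phi(aY+bu)=0$, so $D(u)\le0$. Therefore $\Delta=\max\{0,\max_{\mathcal U}D\}$. For $u\in\mathcal U$, formula (3) reads
$$\frac{\overline\ell}e+D(u)=\overline\ell\left[h\Big(\frac{aY+bu}{\overline\ell}\Big)-h\Big(\max\Big\{\frac u{\overline\ell},\frac1e\Big\}\Big)-h(\beta^\star)\right],$$
and the maximum of this expression over $\mathcal U$ is $\overline\ell(\theta^\star-\beta^\star\log\beta^\star)$. □

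This completes the proof of the guarantee. The remaining proofs concern the refinements.

**Proof of Proposition 2.** At the profile $(\overline v_1,\dots,\overline v_I)/e$ we have $W_{-i}\le W=\overline\ell/e$ for all $i$, so (6) equals $\overline\ell/e$. This settles the case $\Delta=0$.

Now suppose that $\Delta=D(u)>0$, which forces $aY+bu>\overline\ell/e$. Choose a profile in $\mathcal V$ in which one minority bidder has value $u$, one majority bidder has value $Y$, and all other values are zero. Then $W\ge aY+bu$, $W_{-j}=aY$ and $W_{-k}=u$. Hence (6) is at least $\overline\ell/e+\Delta$. □

**Proof of Proposition 3.** Put $M=\max\{X,aY\}$ and $\mu=\min\{bX,aY\}$, so that $M\le\overline\ell\le M+\mu$. Since $0\le\Phi'\le1$, every $u\in[0,X]$ satisfies
$$D(u)\le\Phi(aY+bu)-\Phi(aY)\le bX\quad\text{and}\quad D(u)\le\Phi(aY+bu)-\Phi(bu)\le aY.$$
Hence $0\le\Delta\le\mu$ and $1\le\lambda\le1+(1+e)\mu/M$. The claim follows from $\mu/M\le\mu/X=\min\{\gamma,Y/X\}/(1+\gamma)$. □

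**Proof of Proposition 4.** Rescaling all values leaves $\lambda$ unchanged, so let $X=Y=\overline\ell=1$. Then $\lambda=1+e\Delta$ and $D(u)=F(a,u)$, where
$$F(s,u)=\Phi(w)-\Phi(s)-\Phi(u),\qquad w=1-(1-s)(1-u).$$
Let $(s,u)$ maximize the continuously differentiable function $F$ on $[0,1]^2$. We may assume that the maximum is positive, as otherwise $\lambda=1$. Then $w>1/e$, and $(s,u)$ is an interior point because $F\le0$ on the boundary.

The first-order conditions are $(1-u)G(w)=G(s)$ and $(1-s)G(w)=G(u)$. They show that $(1-z)G(z)$ takes the same positive value at $z=s$, $u$ and $w$. All three points therefore lie in $(1/e,1)$. On this interval $(1-z)G(z)$ has second derivative $-1/z-1/z^2<0$, so it takes no value three times. As $w>\max\{s,u\}$, we conclude that $s=u$.

By (3), it follows that $\lambda\le e\max_{[1/e,1]}f$, where $f(s)=h(2s-s^2)-2h(s)$. On $[1/e,1]$,
$$f''(s)=-2\big(1+\log(2s-s^2)\big)-\frac{2(3-2s)}{2-s}\le-2.$$
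Taylor's theorem at $1/2$ now gives
$$f(s)\le f(\tfrac12)+f'(\tfrac12)(s-\tfrac12)-(s-\tfrac12)^2\le f(\tfrac12)+\tfrac14f'(\tfrac12)^2.$$
Here $f(\tfrac12)=\tfrac34\log3-\tfrac12\log2<0.4775$ and $f'(\tfrac12)=\log3-1\in(0,0.1)$. Thus $\lambda<0.48\,e<1.305$. □
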